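\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\cO}{\mathcal O}
\newcommand{\jx}{\langle\xi\rangle}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\title[A short proof for the Boussinesq-Peregrine system]
{A short proof of global well-posedness for the one-dimensional
Boussinesq-Peregrine system with small bottom variation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
When the bottom varies little, the Boussinesq-Peregrine model for long waves
reduces to a system whose dispersive term has constant coefficients. Molinet and
Talhouk proved that this system is unconditionally globally well-posed in
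$H^s(\R)\times H^{s+1}(\R)$, $s>\frac12$, for data of positive depth. We give a
short and self-contained proof of their theorem, which uses no product,
commutator or energy estimate of fractional order. It rests on a Lipschitz
estimate in $H^{-1}\times L^2$ whose constant involves only sup norms. These norms
are bounded by means of Schonbek's entropy and the characteristics. The proof also
allows a bottom in $H^s$ instead of $H^{s+1}$, and gives continuous dependence on
the bottom.
\end{abstract}
\maketitle

\section{Introduction}

This paper deals with the model proposed by D. H. Peregrine \cite{Per} for long
gravity waves of small amplitude over an uneven bottom. In one space dimension,
and when the variations of the bottom are also small, the model takes the form
\begin{equation}\label{BPW}
\left\{
\begin{array}{lcl}
\zeta_t+(hu)_x&=&0,\\[2pt]
u_t+\zeta_x+\eps uu_x-\frac{\mu}{3}u_{txx}&=&0,
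\end{array}\right.
\qquad h=1+\eps\zeta-\beta b .
\end{equation}
Here $\zeta(t,x)$ is the elevation of the surface, $u(t,x)$ the horizontal
velocity, $b(x)$ the profile of the bottom and $h$ the depth of the fluid. The
positive parameters $\eps$, $\beta$ and $\mu$ measure the size of the wave, the
size of the topography and the shallowness. They are arbitrary but fixed.

For a flat bottom, M. E. Schonbek \cite{Sch} obtained global solutions by adapting
an entropy of the shallow water equations, and C. J. Amick \cite{Ami} proved their
regularity and uniqueness. L. Molinet, R. Talhouk and I. Zaiter \cite{MTZ} then
established unconditional global well-posedness in $H^s\times H^{s+1}$ for all
$s>1/2$ (see \cite{KS} for a survey). With large topography, local and long time
results are due to B. M\'esognon-Gireau \cite{Mes} and to V. Duch\^ene and
S. Israwi \cite{DI}. The global result of \cite{MTZ} was extended to \eqref{BPW},
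with $b\in H^{s+1}$, by Molinet and Talhouk \cite[Theorem 1.1]{MT}. Our purpose is
to give a simpler proof of this last theorem.

The proofs in \cite{MTZ,MT}, the only ones we know at this regularity, begin with a
complete local theory in $H^s\times H^{s+1}$. It requires frequency localized
commutator and product estimates, energy estimates at the levels $s$ and $s-1$, and
a Bona-Smith argument \cite{BSm} with further difference estimates at the level
$s$. The solution is then continued by bounding $\zeta$ in $L^p$ and letting
$p\to\infty$.

We show that the fractional local theory can be omitted. The reason is that, if the
difference of two solutions is measured in $H^{-1}\times L^2$ whatever the value of
$s$, an integration by parts bounds its growth rate by the sup norms of $h$, $u$ and
$u_x$ alone. The same three norms govern the classical energy estimates of integer
order. For smooth solutions they are bounded on every finite time interval by a
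pointwise argument, which takes the place of the $L^p$ estimates. The smooth flow
is therefore global, Lipschitz in a weak norm and linearly bounded in a strong norm.
Existence, continuity in time and continuous dependence in $H^s\times H^{s+1}$ then
follow together from one bound on the high frequencies.

Several ingredients are borrowed. The entropy is that of \cite{Sch}, and its balance
law over a variable bottom is in \cite{MT}. The use of the sign of $h$ to bound
$u_x$ from below is part of Amick's argument, as followed in \cite{MTZ,MT}. The
formula for $h$ along characteristics serves in \cite{MT} to prove that $h>0$; here
it also gives the upper bound. Comparing bounded densities in a negative norm is a
familiar device, see for instance \cite{Loe}. The last step is a nonlinear
interpolation argument in the line of Tartar \cite{Tar} and Bona and Scott
\cite{BSc}; the closest general statement is due to Alazard, Burq, Ifrim, Tataru
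and Zuily \cite[Theorem 1]{ABITZ}. Everything we need from these works is proved
below.

\subsection{Statement of the main result}

\begin{definition}\label{def}
Let $s>1/2$, $T>0$ and $b\in H^s$. A pair
$(\zeta,u)\in L^\infty(]0,T[;H^s\times H^{s+1})$ is called a solution of \eqref{BPW}
with data $(\zeta_0,u_0)\in H^s\times H^{s+1}$ when, for all
$\psi\in C_c^\infty(]-T,T[\times\R)$ and with $\tilde\psi=\psi-\frac\mu3\psi_{xx}$,
\begin{gather*}
\int_0^T\!\!\int_\R\bigl(\zeta\psi_t+hu\,\psi_x\bigr)\,dx\,dt
 +\int_\R\zeta_0\,\psi(0,\cdot)\,dx=0,\\
\int_0^T\!\!\int_\R\Bigl(u\tilde\psi_t+\bigl(\zeta+\tfrac\eps2u^2\bigr)\psi_x\Bigr)
 \,dx\,dt+\int_\R u_0\,\tilde\psi(0,\cdot)\,dx=0 .
\end{gather*}
\end{definition}

\begin{theorem}\label{main}
Let $s>1/2$ and let $(\zeta_0,u_0,b)\in H^s\times H^{s+1}\times H^s$ satisfy
\begin{equation}\label{depth}
1+\eps\zeta_0-\beta b>0\quad\text{on }\R .
\end{equation}
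\begin{enumerate}
\item System \eqref{BPW} has a solution $(\zeta,u)\in C(\R_+;H^s\times H^{s+1})$
with data $(\zeta_0,u_0)$, and its depth $h$ remains positive.
\item For every $T>0$, no other solution with these data belongs to
$L^\infty(]0,T[;H^s\times H^{s+1})$.
\item For every $T>0$, the map $(\zeta_0,u_0,b)\mapsto(\zeta,u)$ is continuous from
the subset of $H^s\times H^{s+1}\times H^s$ defined by \eqref{depth} into
$C([0,T];H^s\times H^{s+1})$.
\end{enumerate}
\end{theorem}

\begin{remark}
For a fixed $b\in H^{s+1}$ this is \cite[Theorem 1.1]{MT}, since the space
$H^{s+1}_\mu$ used there is $H^{s+1}$ with an equivalent norm. The other two
theorems announced in \cite{MT}, on entropy solutions and on the local theory for
large topography, are not considered here.
\end{remark}

Section \ref{s2} fixes the notation and normalizes the system. Section \ref{s3}
contains the two energy estimates, the uniqueness and the local existence of smooth
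solutions. These solutions are shown to be global in Section \ref{s4}, and Theorem
\ref{main} is deduced in Section \ref{s5}.

\section{Notations and preliminaries}\label{s2}

\subsection{Notations and function spaces}
All functions are real valued. We write $a\lesssim a'$ for $a\le Ca'$, and
$|\cdot|_p$ for the norm of $L^p(\R)$. We set $\jx=(1+\xi^2)^{1/2}$,
$\Lambda=(1-\partial_x^2)^{1/2}$ and $|f|_{H^r}=|\Lambda^rf|_2$. We shall work in
the Hilbert spaces
\[
X^r=H^r\times H^{r+1}\times H^r,\quad r\in\R,
\]
and we put $X^\infty=\bigcap_rX^r$. The norm of $C([0,T];X^r)$ is denoted by
$\|\cdot\|_{L^\infty_TX^r}$.

The letters $N$, $N'$ and $L$ stand for dyadic numbers $1,2,4,\dots$ Let $S_N$ be
the Fourier multiplier by the indicator function of $\{\jx<N\}$, and let
$P_N=S_{2N}-S_N$. These operators are orthogonal projections in every $X^r$, and for
$r\le r'$
\begin{equation}\label{bern}
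|S_NU|_{X^{r'}}\le N^{r'-r}|U|_{X^r},\qquad
|(1-S_N)U|_{X^r}\le N^{r-r'}|U|_{X^{r'}} .
\end{equation}

\subsection{Two classical estimates}
For $s>1/2$, the space $H^s$ is continuously embedded in the space of continuous
functions vanishing at infinity. We also use Moser's inequality of integer order
(see \cite[Chapter 13]{Tay}): for $f,g\in H^\infty$ and integers $0\le i\le j$,
\begin{equation}\label{moser}
|\partial_x^if\,\partial_x^{j-i}g|_2\le
C_j\bigl(|f|_\infty|\partial_x^jg|_2+|g|_\infty|\partial_x^jf|_2\bigr).
\end{equation}
Its usual proof is recalled in the Appendix.

\subsection{Normalization of the system}
Put $\lambda=\sqrt{\mu/3}$ and replace $\zeta$, $u$, $b$ by
$\eps\zeta(\lambda t,\lambda x)$, $\eps u(\lambda t,\lambda x)$, $\beta b(\lambda x)$.
This reduces matters to $\eps=\beta=1$ and $\mu=3$. We set $\eta=h-1=\zeta-b$ and
regard $b$ as a third unknown, constant in time. For $U=(\eta,u,b)$, system
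\eqref{BPW} reads
\begin{equation}\label{sys}
U_t=F(U):=\Bigl(-(u+\eta u)_x,\;
-\partial_x\Lambda^{-2}\bigl(\eta+b+\tfrac12u^2\bigr),\;0\Bigr).
\end{equation}
For every integer $k\ge0$, the Leibniz rule and $H^1\subset L^\infty$ give
$|fg|_{H^k}\lesssim|f|_{H^k}|g|_{H^{k+1}}$. Hence $F:X^k\to X^{k-1}$ is Lipschitz on
bounded sets. The solutions of Definition \ref{def} are thus the functions
$U\in L^\infty(]0,T[;X^s)$ which satisfy, after a modification on a null set of
times,
\begin{equation}\label{int}
U(t)=U_0+\int_0^tF(U(t'))\,dt'\quad\text{in }X^{-1},\qquad 0\le t\le T .
\end{equation}
A solution is called \emph{smooth} if it belongs to $C^1([0,T];X^k)$ for all $k$.
Finally we set
\[
A(U)=1+|\eta|_\infty+|u|_\infty+|u_x|_\infty ,
\]
so that $A(U)\lesssim1+|U|_{X^s}$ whenever $s>1/2$.

\section{Energy estimates and local existence of smooth solutions}\label{s3}

\subsection{$H^k$ estimate}

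\begin{lemma}\label{high}
For every integer $k\ge1$ and every $U\in X^\infty$,
\[
(F(U),U)_{X^k}\le C_k\,A(U)\,|U|_{X^k}^2 .
\]
\end{lemma}

\begin{proof}
The $H^{k+1}$ norm of the second component of $F(U)$ is at most
$|\eta+b+\frac12u^2|_{H^k}$, which is $\lesssim A(U)|U|_{X^k}$ by \eqref{moser}.
Also $|u_x|_{H^k}\le|U|_{X^k}$. It remains to bound
$(\partial_x^{j+1}(\eta u),\partial_x^j\eta)_{L^2}$ for $0\le j\le k$. We expand
\[
\partial_x^{j+1}(\eta u)=u\,\partial_x^{j+1}\eta
+\sum_{i=0}^j\binom{j+1}{i+1}\,\partial_x^iu_x\,\partial_x^{j-i}\eta .
\]
The first term contributes $-\frac12\int u_x(\partial_x^j\eta)^2$. By \eqref{moser}
with $f=u_x$ and $g=\eta$, the $L^2$ norm of the sum is $\lesssim A(U)|U|_{X^k}$.
\end{proof}

\subsection{$H^{-1}$ estimate for differences}

\begin{lemma}\label{low}
For $s>1/2$ and $U_1,U_2\in X^s$,
\[
\bigl(F(U_1)-F(U_2),U_1-U_2\bigr)_{X^{-1}}
\le C\bigl(A(U_1)+A(U_2)\bigr)\,|U_1-U_2|_{X^{-1}}^2 .
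\]
\end{lemma}

\begin{proof}
Write $U_i=(\eta_i,u_i,b_i)$ and $U_1-U_2=(\theta,v,c)$. The first two components of
$F(U_1)-F(U_2)$ are
\[
-(u_1\theta)_x-\bigl((1+\eta_2)v\bigr)_x\qquad\text{and}\qquad
-\partial_x\Lambda^{-2}\bigl(\theta+c+\tfrac12(u_1+u_2)v\bigr).
\]
The $L^2$ norm of the second one is at most
$|\theta|_{H^{-1}}+|c|_{H^{-1}}+|u_1+u_2|_\infty|v|_2$, and
$|((1+\eta_2)v)_x|_{H^{-1}}\le|1+\eta_2|_\infty|v|_2$. Only the transport term is
left. Let $p=\Lambda^{-2}\theta\in H^2$, so that $\theta=p-p_{xx}$ and
$|\theta|_{H^{-1}}^2=\int(p^2+p_x^2)$. Then
\begin{align*}
-\bigl((u_1\theta)_x,\theta\bigr)_{H^{-1}}&=\int_\R u_1(p-p_{xx})p_x\\
&=\frac12\int_\R u_{1,x}\,(p_x^2-p^2)
\le\frac12|u_{1,x}|_\infty|\theta|_{H^{-1}}^2 .\qedhere
\end{align*}
\end{proof}

\subsection{Uniqueness and local existence}

\begin{proposition}\label{local}
{\rm(i)} Let $s>1/2$. If $U_1,U_2\in L^\infty(]0,T[;X^s)$ are solutions of
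\eqref{sys} and $A(U_i(t))\le M$ for $i=1,2$ and almost every $t$, then
\begin{equation}\label{stab}
\|U_1-U_2\|_{L^\infty_TX^{-1}}\le e^{CMT}\,|U_1(0)-U_2(0)|_{X^{-1}} .
\end{equation}
In particular, a solution in $L^\infty(]0,T[;X^s)$ is determined by its data.

{\rm(ii)} Every $U_0\in X^\infty$ gives rise to a smooth solution on an interval
$[0,\tau]$, where $\tau>0$ depends only on an upper bound for $|U_0|_{X^1}$.
\end{proposition}

\begin{proof}
$\bullet$ \emph{Unconditional uniqueness.} By \eqref{int}, $U_1-U_2$ is a Lipschitz
function of $t$ with values in $X^{-1}$, whose derivative is $F(U_1)-F(U_2)$ almost
everywhere. Lemma \ref{low} and Gronwall's lemma give \eqref{stab}. A finite $M$
always exists because $s>1/2$.

\smallskip\noindent
$\bullet$ \emph{Existence.} We use Friedrichs' classical truncation. The problem
\[
U^N_t=S_NF(U^N),\qquad U^N(0)=S_NU_0,
\]
is an ordinary differential equation with locally Lipschitz right-hand side in the
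Hilbert space $S_NX^0\subset X^\infty$. As $S_NU^N=U^N$, Lemma \ref{high} gives
\[
\frac{d}{dt}|U^N|_{X^k}^2=2\bigl(F(U^N),U^N\bigr)_{X^k}
\le C_k\bigl(1+|U^N|_{X^1}\bigr)|U^N|_{X^k}^2 .
\]
The case $k=1$ provides a time $\tau$ as in the statement, up to which all the $U^N$
exist and are uniformly bounded in $X^1$. By Gronwall's lemma they are then uniformly
bounded on $[0,\tau]$ in each $X^k$. In particular
$|(1-S_N)F(U^N)|_{X^{-1}}\lesssim N^{-1}$ by \eqref{bern}. For $N'\ge N$ and
$W=U^N-U^{N'}$, Lemma \ref{low} now yields
\[
\frac{d}{dt}|W|_{X^{-1}}^2\lesssim|W|_{X^{-1}}^2+N^{-2},
\qquad |W(0)|_{X^{-1}}\lesssim N^{-1}.
\]
So $(U^N)$ is a Cauchy sequence in $C([0,\tau];X^{-1})$, and also in each
$C([0,\tau];X^k)$ because $|W|_{X^k}^2\le|W|_{X^{-1}}|W|_{X^{2k+1}}$. Its limit
satisfies \eqref{int} and is therefore a smooth solution.
\end{proof}

\section{A priori estimates and global existence of smooth solutions}\label{s4}

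From now on $s>1/2$, $R>0$ and $T>0$ are fixed. Constants may depend on these three
numbers, and on the integer $k$ where it appears, but on nothing else. We consider
data in the open subset of $X^s$
\[
\cO_R=\bigl\{U_0=(\eta_0,u_0,b)\in X^s:\ |U_0|_{X^s}<R,\ \ \inf_\R(1+\eta_0)>0\bigr\}.
\]
Since $\eta_0$ is continuous and vanishes at infinity, the data which satisfy
\eqref{depth} are exactly those which lie in $\cO_R$ for some $R$.

\begin{proposition}\label{sup}
There is $M=M(s,R,T)$ such that every smooth solution on an interval
$[0,T']\subset[0,T]$ with $U(0)\in\cO_R$ satisfies $A(U(t))\le M$ on $[0,T']$.
\end{proposition}

\begin{proof}
Let $q$ be the flow of $u$, defined by $q_t=u(t,q)$ and $q(0,x)=x$. Each
$q(t,\cdot)$ is a bijection of $\R$, and the equation $h_t+uh_x=-u_xh$ gives
\begin{equation}\label{char}
h(t,q(t,x))=h(0,x)\exp\Bigl(-\int_0^tu_x(t',q(t',x))\,dt'\Bigr).
\end{equation}
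In particular $h$ has a positive infimum on $[0,T']\times\R$.

\smallskip\noindent
$\bullet$ \emph{The entropy.} The convex function $\sigma(h)=h\ln h-h+1$ lies above
its tangents at $1$ and at $e$. Since moreover $\ln h\le h-1$, we have
\begin{equation}\label{sigma}
\max(0,h-2)\le\sigma(h)\le(h-1)^2,\qquad h>0 .
\end{equation}
Hence $E(t)=\int_\R\sigma(h)\,dx+\frac12|u|_{H^1}^2$ is finite and $E(0)\le R^2$. As
$\eta\in C^1([0,T'];H^1)$ and $\inf h>0$, we may differentiate $E$, and we find
\begin{align*}
E'&=-\int_\R\ln h\,(hu)_x-\int_\R u\bigl(\eta+b+\tfrac12u^2\bigr)_x\\
&=\int_\R\eta_xu-\int_\R u\eta_x+\int_\R bu_x=\int_\R bu_x\le E+R^2 .
\end{align*}
Thus $E\le2R^2e^T$. It follows that $|u|_\infty\le C$ and $\int_\R\sigma(h)\le C$.

\smallskip\noindent
$\bullet$ \emph{The pointwise bounds.} The operator $\Lambda^{-2}$ is the
convolution with $K=\frac12e^{-|x|}$, and $-\partial_x^2\Lambda^{-2}=1-\Lambda^{-2}$.
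We differentiate the second equation of \eqref{sys} in $x$ and use $K*1=1$ to get
\[
u_{xt}=h-K*h+\bigl(b+\tfrac12u^2\bigr)-K*\bigl(b+\tfrac12u^2\bigr).
\]
Here $|b+\frac12u^2|_\infty\le C$, and $0\le K*h\le2+\frac12\int_\R\sigma(h)\le C$ by
\eqref{sigma}. Therefore
\begin{equation}\label{key}
|u_{xt}-h|\le C\quad\text{on }[0,T']\times\R .
\end{equation}
Since $h>0$, integrating \eqref{key} in time gives $u_x\ge-C$. Then \eqref{char}
gives $h\le C$. Integrating \eqref{key} once more, we obtain $u_x\le C$.
\end{proof}

\begin{proposition}\label{global}
Every $V\in\cO_R\cap X^\infty$ is the initial value of a unique smooth solution
$\Phi(V)$ on $[0,T]$. For $V,V'\in\cO_R\cap X^\infty$ and every integer $k\ge1$,
\begin{align}
\|\Phi(V)\|_{L^\infty_TX^k}&\lesssim|V|_{X^k},\label{tame}\\
\|\Phi(V)-\Phi(V')\|_{L^\infty_TX^{-1}}&\lesssim|V-V'|_{X^{-1}} .\label{lip}
\end{align}
\end{proposition}

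\begin{proof}
Let $U$ be a smooth solution on $[0,T']\subset[0,T]$ with $U(0)=V$. By Lemma
\ref{high} and Proposition \ref{sup}, $|U(t)|_{X^k}\le e^{C_kMT}|V|_{X^k}$ on
$[0,T']$. Taking $k=1$, we see that Proposition \ref{local}(ii) extends $U$ by a time
which does not depend on $T'$. Finitely many steps thus reach $T$, and \eqref{tame}
holds. Uniqueness and \eqref{lip} follow from \eqref{stab} and Proposition \ref{sup}.
\end{proof}

\section{Global well-posedness in $H^s\times H^{s+1}$}\label{s5}

We now prove Theorem \ref{main}. Assertion (2) is contained in Proposition
\ref{local}(i).

If $V\in\cO_R$, then $S_NV\to V$ in $X^s$, so that $S_NV\in\cO_R\cap X^\infty$ for
large $N$. By \eqref{lip}, the formula $\Phi(V)=\lim_N\Phi(S_NV)$ extends $\Phi$ to a
map from $\cO_R$ into $C([0,T];X^{-1})$, and \eqref{lip} remains true on $\cO_R$.

Fix $U_0\in\cO_R$ and an integer $k>s$. Since $\cO_R$ is open and
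\[
|S_NV-U_0|_{X^s}\le|V-U_0|_{X^s}+|S_NU_0-U_0|_{X^s},
\]
there are a ball $B\subset\cO_R$ centered at $U_0$ and a number $N_0$ such that
$S_NV\in\cO_R$ for all $V\in B$ and $N\ge N_0$.

\smallskip\noindent
$\bullet$ \emph{The high frequencies.} For such $V$ and $N$, we split $\Phi(V)$ into
$\Phi(V)-\Phi(S_NV)$ and $\Phi(S_NV)$. We apply \eqref{bern} and \eqref{lip} to the
first part, and \eqref{bern} and \eqref{tame} to the second. This gives
\[
\|P_N\Phi(V)\|_{L^\infty_TX^s}\lesssim
N^{s+1}|(1-S_N)V|_{X^{-1}}+N^{s-k}|S_NV|_{X^k}=:c_N(V).
\]
Define the seminorms $e_L(V)=\bigl(\sum_{N\ge L}c_N(V)^2\bigr)^{1/2}$. By
orthogonality,
\begin{equation}\label{tail}
\sup_{0\le t\le T}|(1-S_L)\Phi(V)(t)|_{X^s}\lesssim e_L(V),
\qquad V\in B,\quad L\ge N_0 .
\end{equation}
Summing two geometric series, we have, uniformly in $\xi$,
\[
\sum_{N\le\jx}N^{2(s+1)}\jx^{-2}+\sum_{N>\jx}N^{2(s-k)}\jx^{2k}\lesssim\jx^{2s}.
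\]
By Plancherel's theorem, $\sum_Nc_N(V)^2\lesssim|V|_{X^s}^2$ for every $V\in X^s$.
Consequently
\begin{equation}\label{eL}
e_L(V)\lesssim|V|_{X^s}\qquad\text{and}\qquad\lim_{L\to\infty}e_L(V)=0 .
\end{equation}

\smallskip\noindent
$\bullet$ \emph{Continuity in time.} Let $V\in B$. Each $S_L\Phi(V)$ belongs to
$C([0,T];X^s)$ by \eqref{bern}. By \eqref{tail} and \eqref{eL}, these functions
converge to $\Phi(V)$ in $X^s$, uniformly on $[0,T]$. Hence
$\Phi(V)\in C([0,T];X^s)$.

\smallskip\noindent
$\bullet$ \emph{Continuity with respect to the data.} Let $V\in B$ and $L\ge N_0$. We
use \eqref{bern} and \eqref{lip} for the frequencies $\jx<L$, and \eqref{tail} for the
others. Since $e_L(V)\le e_L(U_0)+C|V-U_0|_{X^s}$ by \eqref{eL}, we get
\[
\|\Phi(V)-\Phi(U_0)\|_{L^\infty_TX^s}\lesssim L^{s+1}|V-U_0|_{X^s}+e_L(U_0).
\]
Letting first $V\to U_0$ and then $L\to\infty$ shows that
$\Phi:\cO_R\to C([0,T];X^s)$ is continuous at $U_0$.

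\smallskip\noindent
$\bullet$ \emph{Existence.} In particular, the smooth solutions $\Phi(S_NU_0)$
converge to $\Phi(U_0)$ in $C([0,T];X^s)$. Passing to the limit in \eqref{int}, we
find that $\Phi(U_0)$ is a solution with data $U_0$. By \eqref{char} and Proposition
\ref{sup}, the smooth solutions satisfy $h\ge e^{-MT}\inf_\R h(0,\cdot)$, and this
inequality passes to the limit too.

Finally, $R$ and $T$ are arbitrary, and by uniqueness the solutions obtained for
different values of $R$ and $T$ agree on their common interval. This proves (1) and
(3), and completes the proof of Theorem \ref{main}.\qed

\section{Appendix}

\subsection{Proof of inequality \eqref{moser}}
The cases $i=0$ and $i=j$ are obvious, and we may assume that $f,g\neq0$. Put
$a_0=|f|_\infty$ and $a_i=|\partial_x^if|_{2j/i}$ for $1\le i\le j$. These numbers are
positive. For $0<i<j$ and $p=2j/i>2$, an integration by parts and H\"older's
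inequality give
\[
a_i^p=-(p-1)\int_\R\partial_x^{i-1}f\,|\partial_x^if|^{p-2}\,\partial_x^{i+1}f
\le2j\,a_{i-1}\,a_i^{p-2}\,a_{i+1}.
\]
So the sequence $\ln a_i+\frac{i^2}{2}\ln(2j)$ is convex, and
$a_i\le C_j\,a_0^{1-i/j}a_j^{i/j}$. The same holds for $g$. By H\"older's inequality,
\[
|\partial_x^if\,\partial_x^{j-i}g|_2\le C_j
\bigl(|f|_\infty|\partial_x^jg|_2\bigr)^{1-i/j}
\bigl(|g|_\infty|\partial_x^jf|_2\bigr)^{i/j},
\]
and \eqref{moser} follows.\qed

\end{document}
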